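\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[bookmarks]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Normal weighted composition operators]{The classification of normal weighted composition operators on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all normal weighted composition operators on the Hilbert space with kernel $(1-\langle z,w\rangle)^{-\gamma}$ on the unit ball of $\CC^n$, for every $n\geq 1$ and $\gamma>0$. The composition symbol is always linear fractional and the weight is always a multiple of a kernel function. No fixed point or boundary regularity is assumed, and it suffices that the adjoint be quasinormal. We also find normal forms and spectra when the symbol has no fixed point in the ball.
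\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Write $\Bn$ for the open unit ball of $\CC^n$. Given $\gamma>0$, we work on the Hilbert space $H_\gamma$ of analytic functions on $\Bn$ whose reproducing kernel is
$$K_z(w)=(1-\langle w,z\rangle)^{-\gamma}.$$
This family contains the Drury--Arveson space ($\gamma=1$), the Hardy space ($\gamma=n$) and the standard weighted Bergman spaces ($\gamma>n$). An analytic function $f$ on $\Bn$ and an analytic self-map $\varphi$ of $\Bn$ give rise to the weighted composition operator $W_{f,\varphi}h=f\cdot(h\circ\varphi)$. When $f\equiv1$ we write $C_\varphi$.

On the disk, the self-adjoint weighted composition operators were found by Cowen and Ko \cite{CK} and by Cowen, Gunatillake and Ko \cite{CGK}. Bourdon and Narayan \cite{BN} found the unitary ones on the Hardy space $H^2$, as well as the normal ones for which $\varphi$ has a fixed point in the disk. Le \cite{Le} carried these results over to every $H_\gamma$ in every dimension. He also showed that co-isometric weighted composition operators are unitary, and determined when the adjoint of $W_{f,\varphi}$ is again a weighted composition operator. For extensions to other kernels, see \cite{Zo,MMV,HT}.

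Much less is known about normality when $\varphi$ has no fixed point in $\Bn$. The criteria in \cite[Proposition 12]{BN} and \cite[Proposition 4.6]{Le} presuppose that $\varphi$ is linear fractional and that $f$ is a particular kernel function. On the Hardy and weighted Bergman spaces of the disk, Fatehi and Haji Shaabani \cite[Theorem 4.5]{FH} settled the case where $\varphi$ is an automorphism and $f$ is analytic on the closed disk. For general symbols on the disk there are necessary conditions: a non-constant $\varphi$ must be univalent, and $f$ must be zero-free, and indeed outer in the case of $H^2$ \cite{BN,CJK,FH}.

In this paper we remove all such hypotheses. Our main result, Theorem \ref{T:main}, says that a non-zero bounded $W_{f,\varphi}$ is normal exactly when
$$f=\alpha K_c\quad\text{and}\quad\varphi(z)=\frac{d+Az}{1-\langle z,c\rangle},$$
where $|c|=|d|$ and $\varphi$ commutes with its adjoint map. The same conclusion follows if $W_{f,\varphi}^*$ is only assumed to be quasinormal, so the theorem covers the self-adjoint, unitary, co-isometric and normal operators of \cite{Le} at once. To our knowledge it is new even for $H^2$ of the disk. In Section \ref{S:spectra} we use it to compute the spectrum when $\varphi$ has no fixed point in $\Bn$. This includes the unitary and self-adjoint cases left open in \cite{Le}.

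The proofs in \cite{BN,Le} rest on the eigenvector that an interior fixed point provides. We use instead the polar decomposition $W_{f,\varphi}^*=V|W_{f,\varphi}^*|$. To each operator $V^j|W^*_{f,\varphi}|^\tau$ we attach an $(n+1)$-dimensional space of analytic functions. This space depends analytically on $j+\tau\in\CC$ and has a uniformly bounded canonical basis, so it is constant by Liouville's theorem. The last step is in the spirit of Rosenblum's proof of the Fuglede--Putnam theorem \cite{Ro}.

\section{Reduction to injective operators}\label{S:reduction}

For $w,z\in\CC^n$ put $w\cdot z=\sum_i w_iz_i$. It will be convenient to use kernels that depend analytically on the parameter, so we set
$$\kappa_z(w)=K_{\bar z}(w)=\sum_{l=0}^\infty\omega_l\,(w\cdot z)^l,\qquad \omega_l=\frac{(\gamma)_l}{l!},$$
where $(\gamma)_l=\gamma(\gamma+1)\cdots(\gamma+l-1)$. With the notation $\tilde g(z)=\overline{g(\bar z)}$, the usual formula for the adjoint of a bounded $W_{f,\varphi}$ takes the two forms
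\begin{equation}\label{E:adjoint}
W_{f,\varphi}^*K_z=\overline{f(z)}K_{\varphi(z)},\qquad W_{f,\varphi}^*\kappa_z=\tilde f(z)\kappa_{\tilde\varphi(z)}.
\end{equation}

Fix an integer $k\geq1$ with $\gamma+2k>n$. Let $\nu$ be the measure on $\Bn$ with density $(1-|w|^2)^{\gamma+2k-n-1}$, and let $D=(I+\sum_i w_i\partial_{w_i})^k$. The monomials $w^m$ are orthogonal in both $H_\gamma$ and $L^2(\nu)$. Their squared norms are $m!/(\gamma)_{|m|}$ and a constant times $m!/(\gamma+2k)_{|m|}$, respectively. Since $(\gamma+2k)_l/(\gamma)_l$ is comparable to $(1+l)^{2k}$, we have the well known equivalence
\begin{equation}\label{E:norm}
\|h\|\asymp\|Dh\|_{L^2(\nu)}\quad\text{for } h\in H_\gamma.
\end{equation}
When $\gamma<n$, a bounded analytic function need not be a multiplier of $H_\gamma$. The next lemma serves as a substitute.

\begin{lemma}\label{L:powers}
Let $a,g$ be analytic on $\Bn$. Suppose that $|g|\leq\delta$ and that $ag^m\in H_\gamma$ for all $m\geq0$. Then $\limsup_{m\to\infty}\|ag^m\|^{1/m}\leq\delta$.
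\end{lemma}

\begin{proof}
We may assume $g\not\equiv0$. At a point where $g\neq0$, the quantity $g^{-m}D(ag^m)$ is a polynomial in $m$ of degree at most $k$. Let $L_0,\ldots,L_k$ be the Lagrange polynomials for the nodes $0,\ldots,k$. Then for $m\geq k$,
$$D(ag^m)=\sum_{i=0}^k L_i(m)\,g^{m-i}D(ag^i),$$
and the conclusion follows from \eqref{E:norm}.
\end{proof}

Let $\varphi$ be an analytic self-map of $\Bn$. We call the pair $(f,\varphi)$ \emph{standard} if
\begin{equation}\label{E:standard}
f=\alpha K_c,\qquad\varphi(z)=\frac{d+Az}{1-\langle z,c\rangle}
\end{equation}
for some $\alpha\neq0$, some $c,d\in\Bn$ and some linear operator $A$ on $\CC^n$. The adjoint map of $\varphi$, in the sense of Cowen and MacCluer \cite{CM}, is then
$$\sigma(z)=\frac{c+A^*z}{1-\langle z,d\rangle}.$$
For $w,z$ in the closed ball we have
\begin{equation}\label{E:sigma}
(1-\langle w,c\rangle)(1-\langle\varphi(w),z\rangle)=(1-\langle d,z\rangle)(1-\langle w,\sigma(z)\rangle).
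\end{equation}
The left side is non-zero when $|w|\leq1$ and $|z|<1$, so $\sigma$ maps $\Bn$ into itself.

We quote the following from \cite[Remark 2.5, Proposition 3.1, Proposition 4.6 and Theorem 5.2]{Le}.

\begin{theorem}[Le]\label{T:Le}
Let $\gamma>0$.
\begin{enumerate}[(a)]
\item Every automorphism of $\Bn$ is the composition symbol of a unitary weighted composition operator on $H_\gamma$, whose inverse is also a weighted composition operator.
\item The pair $(f,\varphi)$ is standard if and only if $W_{f,\varphi}$ is non-zero and bounded on $H_\gamma$ and its adjoint is a weighted composition operator.
\item For a standard pair, $W_{f,\varphi}$ is normal if and only if $|c|=|d|$ and $\varphi\circ\sigma=\sigma\circ\varphi$.
\end{enumerate}
\end{theorem}

By (b), conjugation by the unitaries in (a) does not affect whether a pair is standard. We use this freedom to split off the null space.

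\begin{lemma}\label{L:reduction}
Let $W=W_{f,\varphi}$ be non-zero and bounded on $H_\gamma$, with $\ker W^*\subset\ker W$. Then $f$ has no zeros. After conjugating $W$ by a unitary weighted composition operator, there is an integer $0\leq m\leq n$ such that
$$f(z)=f_0(z'),\qquad\varphi(z)=(\varphi_0(z'),0),\qquad z'=(z_1,\ldots,z_m),$$
where $\varphi_0$ is an injective analytic self-map of $\mathbb{B}_m$. Moreover $W=W_{f_0,\varphi_0}\oplus0$, and $W_{f_0,\varphi_0}$ is injective. (For $m=0$ this means that $f$ is constant and $\varphi\equiv0$.)
\end{lemma}

\begin{proof}
As in \cite[Lemma 2]{BN}, if $f(a)=0$ then $W^*K_a=0$, so $f\cdot(K_a\circ\varphi)=0$, which is impossible.

Conjugating $\varphi$ by an automorphism, we may assume that $0\in\varphi(\Bn)$ and that the linear span of $\varphi(\Bn)$ is $\CC^m\times\{0\}$. Suppose $\varphi(a)=\varphi(b)$. By \eqref{E:adjoint}, the function $K_a/\overline{f(a)}-K_b/\overline{f(b)}$ lies in $\ker W^*$, hence in $\ker W$, and so it vanishes on $\varphi(\Bn)$. Evaluating it at $0$ gives $f(a)=f(b)$. Therefore the continuous function
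$$\log(1-\langle\varphi,a\rangle)-\log(1-\langle\varphi,b\rangle)$$
takes values in $(2\pi i/\gamma)\mathbb{Z}$. It vanishes where $\varphi$ does, and hence everywhere. Thus $a-b$ is orthogonal to $\varphi(\Bn)$, that is, $a'=b'$.

So the fiber of $\varphi$ through $a$ lies in the slice $\{z\in\Bn:z'=a'\}$, which is connected and has dimension $n-m$. The fiber is defined by $m$ analytic equations and therefore has dimension at least $n-m$. It must be the whole slice. This gives the stated form of $f$ and $\varphi$, with $\varphi_0$ injective.

The functions of $z'$ alone form a copy of $H_\gamma(\mathbb{B}_m)$ in $H_\gamma$. Its orthogonal complement consists of the functions vanishing on $\mathbb{B}_m\times\{0\}$. Hence $W=W_{f_0,\varphi_0}\oplus0$. An injective analytic self-map of $\mathbb{B}_m$ has open range, so $W_{f_0,\varphi_0}$ is injective.
\end{proof}

\section{Kernels with a root of finite rank}\label{S:rank}

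The \emph{rank} of an analytic function $R(w,z)$ on a product of two domains is the dimension of the span of the functions $R(w,\cdot)$. It equals the dimension of the span of the functions $R(\cdot,z)$, and also the rank of the matrix of Taylor coefficients $(R_{\alpha\beta})$ at any one point.

For a bounded operator $T$ on $H_\gamma$, put
$$G_T(w,z)=(T\kappa_z)(w)=\langle\kappa_z,T^*K_w\rangle.$$
This function is analytic on $\Bn\times\Bn$. Let $\mathcal{A}$ be the set of all $T$ such that, near each point where $G_T\neq0$, a branch of $G_T^{-1/\gamma}$ has rank at most $n+1$.

If $T=W_{f,\varphi}W_{g,\psi}^*$, with both factors bounded, then \eqref{E:adjoint} gives
\begin{equation}\label{E:product}
G_T(w,z)=f(w)\,\tilde g(z)\,\big(1-\varphi(w)\cdot\tilde\psi(z)\big)^{-\gamma},
\end{equation}
so $T\in\mathcal{A}$. The advantage of $\mathcal{A}$ over the set of such products is that it is defined by polynomial equations. This yields a uniqueness principle of Carlson type.

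\begin{lemma}\label{L:Carlson}
Let $T(\tau)$ be a bounded analytic operator-valued function on the half-plane $\re\tau>0$. If $T(\tau)\in\mathcal{A}$ for all $\tau$ in an infinite arithmetic progression of positive numbers, then $T(\tau)\in\mathcal{A}$ for all $\tau$.
\end{lemma}

\begin{proof}
Fix a point of $\Bn\times\Bn$ and let $G_{\alpha\beta}(\tau)$ be the Taylor coefficients of $G_{T(\tau)}$ there. Each is a bounded analytic function of $\tau$. When $G_{00}\neq0$, the Taylor coefficients of $(G_{T(\tau)}/G_{00})^{-1/\gamma}$ are universal polynomials in the quotients $G_{\alpha\beta}/G_{00}$.

Take any minor of order $n+2$ of the matrix of these coefficients. After multiplication by a suitable power of $G_{00}$, it becomes a polynomial in finitely many $G_{\alpha\beta}$ that is divisible by $G_{00}$. This is a bounded analytic function of $\tau$ which vanishes on the progression. The progression violates the Blaschke condition for the half-plane, so the function is identically zero. Thus all these minors vanish whenever $G_{00}(\tau)\neq0$.
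\end{proof}

\begin{lemma}\label{L:space}
Suppose that $T\in\mathcal{A}$ and that $T$ and $T^*$ are injective. Then $G_T$ has no zeros in $\Bn\times\Bn$. Let $R$ be an analytic branch of $G_T^{-1/\gamma}$ there, and put
$$E_T=\operatorname{span}\{R(w,\cdot):w\in\Bn\}.$$
Then the map $e\mapsto(e(0),\nabla e(0))$ is a bijection of $E_T$ onto $\CC^{n+1}$.
\end{lemma}

\begin{proof}
Suppose $G_T(w_0,z_0)=0$. Since $T\kappa_{z_0}\neq0$, there are a vector $v$ and a disk $\Delta$ about $0$ such that the function $g(\lambda,z)=G_T(w_0+\lambda v,z)$ satisfies $g(\lambda,z_0)\neq0$ for $\lambda\in\Delta\setminus\{0\}$. Choose a disk $\Delta_1\subset\Delta$ and a ball $O$ about $z_0$ such that $g$ has no zeros in $\Delta_1\times O$.

The functions $g(\cdot,z)^{-1/\gamma}$, $z\in O$, span a finite dimensional space on $\Delta_1$. Pick a basis $y_1,\ldots,y_s$ from among them. All of them then solve the monic linear differential equation
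\begin{equation}\label{E:ode}
\frac{\operatorname{Wr}(y_1,\ldots,y_s,y)}{\operatorname{Wr}(y_1,\ldots,y_s)}=0,
\end{equation}
where $\operatorname{Wr}$ denotes the Wronskian.

If $y=g(\cdot,z)^{-1/\gamma}$ with $z\in O$, each quotient $y^{(l)}/y$ extends meromorphically to $\Delta$. Hence the coefficients of \eqref{E:ode} extend meromorphically to $\Delta$, and every local branch of $g(\cdot,z)^{-1/\gamma}$ in $\Delta$ is a solution. On a disk containing no pole of the coefficients, all local solutions extend analytically. On the other hand, $|g(\cdot,z)|^{-1/\gamma}$ tends to infinity at a zero of $g(\cdot,z)$. So for every $z\in O$, the zeros of $g(\cdot,z)$ lie among the poles of the coefficients, a discrete set that does not depend on $z$.

By Hurwitz's theorem, $g(\cdot,z)$ has a zero near $0$ when $z$ is near $z_0$, and this zero must be $0$ itself. Thus $G_T(w_0,\cdot)\equiv0$. This means $T^*K_{w_0}=0$, a contradiction.

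The branch $R$ therefore exists, and $\dim E_T\leq n+1$. If the map in the statement were not onto, there would be a non-zero pair $(t,v)\in\CC\times\CC^n$ with $tR(w,0)+v\cdot\nabla_zR(w,0)=0$ for all $w$. Equivalently,
$$v\cdot\nabla_zG_T(w,0)=\gamma t\,G_T(w,0).$$
Then $T$ would annihilate the non-zero polynomial $w\cdot v-t$, which is impossible.
\end{proof}

In the setting of Lemma \ref{L:space}, the space $E_T$ has a unique basis $e^T_0,\ldots,e^T_n$ with
$$e_0^T(z)=1+O(|z|^2),\qquad e_i^T(z)=z_i+O(|z|^2)\quad(1\leq i\leq n).$$
We call it the \emph{canonical basis}. The main estimate of the paper is that this basis is bounded uniformly in $T$.

\begin{proposition}\label{P:bound}
Let $W=W_{f,\varphi}$ be bounded on $H_\gamma$, with $f$ zero-free and $\varphi'(0)$ invertible. There is a constant $C$ with the following property. If $T\in\mathcal{A}$, if $T$ and $T^*$ are injective, and if
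\begin{equation}\label{E:between}
\|W^*h\|\leq\|Th\|\leq\|h\|\quad\text{for all } h\in H_\gamma,
\end{equation}
then $|e_i^T(z)|\leq C$ for $|z|\leq1/4$ and $0\leq i\leq n$.
\end{proposition}

\begin{proof}
All constants below, including those implied by $\asymp$, are independent of $T$. Write $e_i=e_i^T$ and put
$$q(z)=\frac{R(0,z)}{R(0,0)},\qquad\chi=\frac{(e_1,\ldots,e_n)}{q},\qquad r(w,z)=\frac{R(w,z)R(0,0)}{R(w,0)R(0,z)}.$$
Then $\chi(0)=0$ and $\chi'(0)=I$. The functions $q,e_1,\ldots,e_n$ form a basis of $E_T$. Expanding $R(w,\cdot)/R(w,0)$ in this basis, we find
$$r(w,z)=1-\psi(w)\cdot\chi(z),$$
where $\psi(w)=-\nabla_zr(w,0)$ is analytic on $\Bn$. Take the branch of $\log r$ that vanishes for $z=0$. Then
\begin{equation}\label{E:factor}
(T\kappa_z)(w)=a(w)\,b(z)\,r(w,z)^{-\gamma},
\end{equation}
where $a=T1$ and $b=G_T(0,\cdot)/G_T(0,0)$. Note that $b(0)=1$ and $|q|=|b|^{-1/\gamma}$.

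For $w\in\Bn$ and a unit vector $\eta$, apply Lemma \ref{L:distortion} below to the function $F(x,\zeta)=r(xw,\zeta\eta)$. Integrating in $\zeta$, we obtain
\begin{equation}\label{E:cross}
|\log r(w,z)|\leq C_0,\qquad|\psi(w)\cdot\chi(z)|\leq C_1\qquad(w\in\Bn,\ |z|\leq1/2).
\end{equation}

\smallskip
\emph{Step 1: a bound for $\chi$.} Let $v\neq0$ be a value taken by $\chi$ on the ball $|z|\leq1/2$. By \eqref{E:cross}, $|\psi\cdot v|\leq C_1$ on $\Bn$. For small $\zeta\in\CC$, let $z(\zeta)=\zeta v+O(\zeta^2)$ be the solution near $0$ of $\chi(z(\zeta))=\zeta v$. Expand
$$\frac{\kappa_{z(\zeta)}}{b(z(\zeta))}=\sum_{m=0}^\infty\zeta^mx_m$$
as a power series with coefficients in $H_\gamma$. Each $x_m$ is a polynomial of degree $m$ with leading homogeneous part $\omega_m(w\cdot v)^m$. By \eqref{E:factor}, $T$ sends the left side to $a\,(1-\zeta\,\psi\cdot v)^{-\gamma}$, so
$$Tx_m=\omega_m\,a\,(\psi\cdot v)^m.$$
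Since $\omega_m^{1/m}\to1$, Lemma \ref{L:powers} gives $\limsup\|Tx_m\|^{1/m}\leq C_1$.

Let $u$ be the unit vector in the direction of $\varphi'(0)\bar v$, and let $h_m(w)=\langle w-\varphi(0),u\rangle^m$. By Lemma \ref{L:powers}, $\limsup\|h_m\|^{1/m}\leq2$. The Taylor series of $Wh_m$ begins with $f(0)\langle\varphi'(0)w,u\rangle^m$. Pairing a homogeneous polynomial of degree $m$ with $\omega_m(w\cdot v)^m$ evaluates it at $\bar v$. Hence
$$|f(0)|\,|\varphi'(0)\bar v|^m=|\langle Wh_m,x_m\rangle|\leq\|h_m\|\,\|W^*x_m\|\leq\|h_m\|\,\|Tx_m\|.$$
Taking $m$th roots gives $|\varphi'(0)\bar v|\leq2C_1$. Since $\varphi'(0)$ is invertible, there is a constant $C_2\geq1$ with
\begin{equation}\label{E:chi}
|\chi(z)|\leq C_2\quad\text{for }|z|\leq1/2.
\end{equation}

By Cauchy's estimates there is $0<\rho\leq1/8$, independent of $T$, such that $\|\chi'(z)-I\|\leq1/2$ for $|z|\leq2\rho$. The contraction principle then gives
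\begin{equation}\label{E:cover}
\chi(\{|z|\leq1/4\})\supset\{|y|\leq\rho\}.
\end{equation}

\smallskip
\emph{Step 2: a bound for $q$.} By \eqref{E:adjoint} and \eqref{E:between}, $\|T\kappa_z\|\asymp1$ for $|z|\leq1/2$. Differentiating $k$ times in $w$, we get
$$D\big[a\,r(\cdot,z)^{-\gamma}\big]=r(\cdot,z)^{-\gamma-k}P(\chi(z)),$$
where $P(y)$ is a polynomial in $y\in\CC^n$ of degree at most $k$ whose coefficients are analytic functions of $w$. From \eqref{E:norm}, \eqref{E:factor} and \eqref{E:cross} we conclude that
\begin{equation}\label{E:bP}
|b(z)|^{-1}\asymp\|P(\chi(z))\|_{L^2(\nu)}\quad\text{for }|z|\leq1/2.
\end{equation}
In particular $P(y)\in L^2(\nu)$ for $y$ in an open set, so the coefficients of $P$ belong to $L^2(\nu)$.

The maximum principle, applied to the $L^2(\nu)$-valued polynomials $\lambda\mapsto\lambda^kP(y/\lambda)$, shows that
$$\max_{|y|\leq C_2}\|P(y)\|_{L^2(\nu)}\leq(C_2/\rho)^k\max_{|y|\leq\rho}\|P(y)\|_{L^2(\nu)}.$$
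Together with \eqref{E:chi}, \eqref{E:cover} and \eqref{E:bP}, this gives
$$S:=\max_{|z|\leq1/2}|b(z)|^{-1}\leq C_3\max_{|z|\leq1/4}|b(z)|^{-1}.$$

The function $U=\log(S|b|)$ is harmonic and non-negative for $|z|\leq1/2$, and it is at most $\log C_3$ at some point with $|z|\leq1/4$. By Harnack's inequality, $0\leq U\leq C_4$ for $|z|\leq1/4$. Since $\log|b|=U-U(0)$, we obtain $|q|\leq e^{C_4/\gamma}$ on that ball.

Finally, $e_i=q\chi_i$ for $i\geq1$, and $e_0=q-\sum_{i=1}^n\partial_iq(0)\,e_i$. The bounds for $\chi$ and $q$, with Cauchy's estimate for $\nabla q(0)$, complete the proof.
\end{proof}

It remains to prove the distortion estimate used in \eqref{E:cross}. The proof uses the rescaling method familiar from Zalcman's lemma \cite{Za}.

\begin{lemma}\label{L:distortion}
For each integer $s\geq1$ there is a constant $M_s$ with the following property. Let $F(x,\zeta)$ be continuous and zero-free for $0\leq x\leq1$ and $|\zeta|<1$, and analytic in $\zeta$. Suppose that $F(0,\cdot)\equiv1$ and that the functions $F(x,\cdot)$ span a space of dimension at most $s$. Then
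$$(1-|\zeta|)\left|\frac{\partial_\zeta F(x,\zeta)}{F(x,\zeta)}\right|\leq M_s\quad\text{for all } x,\zeta.$$
\end{lemma}

\begin{proof}
Replacing $F(x,\zeta)$ by $F(x,t\zeta)$ and letting $t\uparrow1$, we need only consider functions that satisfy the hypotheses on a disk of radius greater than $1$. For these, the left side attains a maximum over $0\leq x\leq1$, $|\zeta|\leq1$.

Suppose there are such functions $F_j$ whose maxima $m_j$ tend to infinity. Put $u_j=\partial_\zeta F_j/F_j$, let the maximum be attained at $(x_j,\zeta_j)$, and put $\lambda_j=|u_j(x_j,\zeta_j)|$. Thus $m_j=(1-|\zeta_j|)\lambda_j$. Since $u_j(0,\zeta_j)=0$, by continuity there are points $x_{j,0},\ldots,x_{j,s}$ with $|u_j(x_{j,l},\zeta_j)|=l\lambda_j/s$. Define
$$g_{j,l}(\eta)=\frac{F_j(x_{j,l},\zeta_j+\eta/\lambda_j)}{F_j(x_{j,l},\zeta_j)}\quad\text{for }|\eta|\leq m_j/2.$$

By maximality, $|g_{j,l}'/g_{j,l}|\leq2$ on this disk, and the value of $|g'_{j,l}/g_{j,l}|$ at $0$ is $l/s$. Along a subsequence, each $g_{j,l}'/g_{j,l}$ converges locally uniformly to a bounded entire function, that is, to a constant $\theta_l$ with $|\theta_l|=l/s$. Hence $g_{j,l}(\eta)\to e^{\theta_l\eta}$.

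For each $j$, the $s+1$ functions $g_{j,l}$ are linearly dependent, so their Wronskian vanishes. But the Wronskian of the limits at $0$ is the Vandermonde determinant of the distinct numbers $\theta_l$. This is a contradiction.
\end{proof}

\section{Normal weighted composition operators}\label{S:normal}

We treat injective operators first.

\begin{proposition}\label{P:injective}
Let $W=W_{f,\varphi}$ be a bounded, injective, normal operator on $H_\gamma$, with $f$ zero-free and $\varphi$ injective. Then the pair $(f,\varphi)$ is standard.
\end{proposition}

\begin{proof}
Multiplying $f$ by a constant, we may assume $\|W\|=1$. Since $\varphi$ is an injective analytic map between domains of the same dimension, $\varphi'(0)$ is invertible.

Put $N=W^*$ and write $N=V|N|$. Since $N$ is normal and injective, $V$ is a unitary operator that commutes with $|N|$, and $W=V^{-1}|N|$. For $j\in\mathbb{Z}$ and $\re\tau>0$, define
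$$T(j,\tau)=V^j|N|^\tau.$$
By the spectral theorem, these operators are contractions that depend analytically on $\tau$, and they and their adjoints are injective.

If $\tau=|j|+2l$ for a positive integer $l$, then $(\tau\pm j)/2$ are positive integers and
$$T(j,\tau)=W^{(\tau-j)/2}\big(W^{(\tau+j)/2}\big)^*.$$
Powers of $W$ are weighted composition operators, so this operator lies in $\mathcal{A}$ by \eqref{E:product}. By Lemma \ref{L:Carlson}, every $T(j,\tau)$ lies in $\mathcal{A}$. Lemma \ref{L:space} now provides the spaces $E_{T(j,\tau)}$ and their canonical bases.

For fixed $j$, the canonical basis depends analytically on $\tau$. Indeed, $G_{T(j,\tau)}(w,z)$ is analytic and zero-free in $(\tau,w,z)$ on a convex domain, so its power $-1/\gamma$ has an analytic branch $R_\tau(w,z)$. Given $\tau_0$, choose $w_0,\ldots,w_n$ so that the matrix $J(\tau)$ with rows $(R_\tau(w_i,0),\nabla_zR_\tau(w_i,0))$ is invertible at $\tau_0$. For $\tau$ near $\tau_0$, the canonical basis is obtained by applying $J(\tau)^{-1}$ to the column of functions $R_\tau(w_i,\cdot)$.

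Next, $T(j-1,\tau+1)=WT(j,\tau)$, and for any $T$ we have
$$G_{WT}(w,z)=f(w)\,G_T(\varphi(w),z).$$
Therefore $E_{T(j-1,\tau+1)}\subset E_{T(j,\tau)}$. Both spaces have dimension $n+1$, so they are equal. Thus $E_{T(j,\tau)}$ depends only on $s=j+\tau$, and for each $z\in\Bn$ the formula
$$e_i(s,z)=e_i^{T(j,s-j)}(z),\qquad j\in\mathbb{Z},\ j<\re s,$$
defines an entire function of $s$.

Given $s\in\CC$, we can choose $j$ with $0<\re(s-j)\leq1$. Since $0\leq|N|\leq I$, the operator $T=T(j,s-j)$ then satisfies \eqref{E:between}. Proposition \ref{P:bound} gives
$$|e_i(s,z)|\leq C\quad\text{for all } s\in\CC\text{ and }|z|\leq1/4.$$
By Liouville's theorem, $e_i(s,z)$ is independent of $s$ for these $z$, and hence for all $z\in\Bn$.

Now $T(-1,1)=W$ corresponds to $s=0$, and $T(1,1)=N$ corresponds to $s=2$. Thus $E_N=E_W$. We have
$$G_W(w,z)=f(w)(1-\varphi(w)\cdot z)^{-\gamma},\qquad G_N(w,z)=\tilde f(z)(1-w\cdot\tilde\varphi(z))^{-\gamma}.$$
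The first formula shows that $E_W$ consists of affine functions. The second shows that $E_N$ contains $\tilde f^{-1/\gamma}$ and the components of $\tilde f^{-1/\gamma}\tilde\varphi$. Consequently
$$\big(f(z)/f(0)\big)^{-1/\gamma}=1-\langle z,c\rangle,\qquad(1-\langle z,c\rangle)\varphi(z)=d+Az$$
for some vectors $c,d$ and some linear operator $A$. Here $d=\varphi(0)\in\Bn$. Finally, $f=W1$ belongs to $H_\gamma$ and $\|f\|^2=|f(0)|^2\sum_l\omega_l|c|^{2l}$, which forces $|c|<1$.
\end{proof}

An operator $N$ is called \emph{quasinormal} if it commutes with $N^*N$. Normal operators and isometries are examples. We can now prove our main result.

\begin{theorem}\label{T:main}
Let $n\geq1$ and $\gamma>0$. Let $f$ be an analytic function on $\Bn$ and $\varphi$ an analytic self-map of $\Bn$. The following are equivalent.
\begin{enumerate}[(a)]
\item $W_{f,\varphi}$ is a non-zero bounded normal operator on $H_\gamma$.
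\item $W_{f,\varphi}$ is a non-zero bounded operator on $H_\gamma$ whose adjoint is quasinormal.
\item There are a number $\alpha\neq0$, vectors $c,d\in\Bn$ with $|c|=|d|$, and a linear operator $A$ on $\CC^n$ such that
$$f(z)=\frac{\alpha}{(1-\langle z,c\rangle)^\gamma},\qquad\varphi(z)=\frac{d+Az}{1-\langle z,c\rangle},$$
and $\varphi$ commutes with $\sigma(z)=(c+A^*z)/(1-\langle z,d\rangle)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{T:Le} shows that (c) implies (a), and (a) clearly implies (b).

Assume (b), and put $W=W_{f,\varphi}$ and $N=W^*$. Taking adjoints, we see that $N^*$ also commutes with $N^*N$. If $Nh=0$, then $N^*NN^*h=N^*N^*Nh=0$. It follows that $NN^*h=0$, and then that $N^*h=0$. So $\ker W^*\subset\ker W$.

After a unitary conjugation we may therefore assume that $W=W_0\oplus0$ with $W_0=W_{f_0,\varphi_0}$, as in Lemma \ref{L:reduction}. The operator $N_0=W_0^*$ is quasinormal, which means that $(N_0N_0^*-N_0^*N_0)N_0=0$. Since $W_0$ is injective, $N_0$ has dense range. Hence $N_0$ is normal, and so is $W$.

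If $m\geq1$, Proposition \ref{P:injective} shows that $(f_0,\varphi_0)$ is a standard pair on $\mathbb{B}_m$, and therefore $(f,\varphi)$ is a standard pair on $\Bn$. If $m=0$, this is obvious. Undoing the conjugation, we find that the original operator is normal and the original pair is standard. Theorem \ref{T:Le}(c) now gives (c).
\end{proof}

Combining Theorem \ref{T:main} with Theorem \ref{T:Le}(b), we obtain the following.

\begin{corollary}\label{C:adjoint}
The adjoint of a normal weighted composition operator on $H_\gamma$ is a weighted composition operator. If a map $\varphi$ admits a non-zero weight $f$ for which $W_{f,\varphi}$ is normal on $H_\gamma$, then $f$ is unique up to a constant factor, and $\varphi$ admits such a weight for every $\gamma>0$.
\end{corollary}

\begin{proof}
Only the uniqueness needs comment. If $\varphi$ is constant, then $\sigma$ is the constant $c$, and commutation gives $c=d=\varphi(0)$. Otherwise, write
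$$\varphi(z)-d=\frac{\varphi'(0)z}{1-\langle z,c\rangle}.$$
Here $\varphi'(0)\neq0$, so again $\varphi$ determines $c$.
\end{proof}

\section{Normal forms and spectra}\label{S:spectra}

When $\varphi$ has a fixed point in $\Bn$, the normal form and the spectrum of a normal $W_{f,\varphi}$ are given in \cite[Theorem 4.3 and Proposition 4.4]{Le}. We now deal with all remaining cases. As is customary for linear fractional maps (see, for instance, \cite{BCD,JC}), we pass to the Siegel domain
$$\mathbb{S}=\{(u,x)\in\CC\times\CC^{n-1}:\re u>|x|^2\}.$$
For $z=(u,x)$ and $z'=(u',x')$, put $L(z,z')=u+\overline{u'}-2\langle x,x'\rangle$. Let $\mathcal{H}_\gamma$ be the Hilbert space on $\mathbb{S}$ with reproducing kernel $L^{-\gamma}$.

The Cayley transform $\mathcal{C}(u,x)=(u-1,2x)/(u+1)$ maps $\mathbb{S}$ onto $\Bn$ and satisfies
$$1-\langle\mathcal{C}z,\mathcal{C}z'\rangle=\frac{2L(z,z')}{(u+1)(\overline{u'}+1)}.$$
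Hence $h\mapsto2^{\gamma/2}(u+1)^{-\gamma}\,h\circ\mathcal{C}$ is a unitary operator from $H_\gamma$ onto $\mathcal{H}_\gamma$. The Heisenberg translations
$$(u,x)\mapsto(u+2\langle x,y\rangle+|y|^2+it,\ x+y),\qquad y\in\CC^{n-1},\ t\in\mathbb{R},$$
preserve $L$, so they induce unitary composition operators on $\mathcal{H}_\gamma$.

\begin{theorem}\label{T:forms}
Let $W_{f,\varphi}$ be a non-zero bounded normal operator on $H_\gamma$, and suppose that $\varphi$ has no fixed point in $\Bn$. Then a rotation, the Cayley transform and a Heisenberg translation carry $W_{f,\varphi}$ to an operator $\mu C_\Phi$ on $\mathcal{H}_\gamma$. Here $\mu\neq0$ is a constant, and $\Phi$ has one of the following forms, with $B$ a normal contraction on $\CC^{n-1}$.
\begin{itemize}
\item[(H)] $\Phi(u,x)=(au,\sqrt a\,Bx)$, where $a>0$ and $a\neq1$.
\item[(P)] $\Phi(u,x)=(u+2\langle x,p\rangle+|p|^2+\beta,\ Bx+p)$, where $Bp=p$, $\re\beta\geq0$ and $(\beta,p)\neq(0,0)$.
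\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{T:main}, the pair $(f,\varphi)$ has the form \eqref{E:standard}. So $\varphi$ is continuous on the closed ball, and by Brouwer's theorem it has a fixed point $\zeta$, necessarily on the sphere. After a rotation, $\zeta=(1,0,\ldots,0)$. Setting $w=z=\zeta$ in \eqref{E:sigma} gives $\langle\zeta,\sigma(\zeta)\rangle=1$, so $\sigma(\zeta)=\zeta$. Setting only $z=\zeta$ then gives
$$(1-\langle w,c\rangle)(1-\varphi_1(w))=(1-d_1)(1-w_1).$$

The transferred operator on $\mathcal{H}_\gamma$ has weight $f(w)(1-w_1)^\gamma(1-\varphi_1(w))^{-\gamma}$, where $w=\mathcal{C}(u,x)$. By the last identity this weight is a constant $\mu$. The same identity shows that each component of $\Phi=\mathcal{C}^{-1}\circ\varphi\circ\mathcal{C}$ is an affine function of $w$ divided by $1-w_1$. Hence $\Phi$ is affine in $(u,x)$.

Since $\Phi(u,0)\in\mathbb{S}$ whenever $\re u>0$, the second component of $\Phi$ does not involve $u$, and the coefficient $a$ of $u$ in the first component is non-negative. Also $a\neq0$, because $\varphi(\zeta)=\zeta$. Thus
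$$\Phi(u,x)=(au+2\langle x,q\rangle+b,\ Qx+p),\qquad a>0.$$
The inclusion $\Phi(\mathbb{S})\subset\mathbb{S}$ gives
\begin{equation}\label{E:selfmap}
a|x|^2+2\re\langle x,q\rangle+\re b\geq|Qx+p|^2\quad\text{for all } x\in\CC^{n-1}.
\end{equation}
In particular $\|Q\|\leq\sqrt a$.

A direct computation shows that $L(\Phi z,z')=aL(z,\Sigma z')$, where
$$\Sigma(u,x)=a^{-1}\big(u-2\langle x,p\rangle+\bar b,\ Q^*x-q\big).$$
Comparing with \eqref{E:sigma}, we see that $\Sigma=\mathcal{C}^{-1}\circ\sigma\circ\mathcal{C}$, a self-map of $\mathbb{S}$. Applying $C_\Phi$ to kernel functions now gives $C_\Phi^*=a^{-\gamma}C_\Sigma$. Normality means that $\Phi\circ\Sigma=\Sigma\circ\Phi$, that is,
\begin{equation}\label{E:commute}
QQ^*=Q^*Q,\qquad(aI-Q^*)p=(Q-I)q,\qquad(a-1)\re b=|q|^2-|p|^2.
\end{equation}
Conjugation by a Heisenberg translation preserves the form of $\Phi$, leaves $a$ and $Q$ unchanged, and conjugates $\Sigma$ as well.

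If $a>1$, the map $x\mapsto(Q^*x-q)/a$ is a strict contraction. Translating its fixed point to $0$ makes $q=0$, and then $p=0$ by \eqref{E:commute}. If $a<1$, the map $x\mapsto Qx+p$ is a strict contraction. Translating its fixed point to $0$ makes $p=0$, and then $q=0$. In both cases $\re b=0$ by \eqref{E:commute}, and a translation $u\mapsto u+it$ removes $b$. This is (H), with $B=Q/\sqrt a$.

If $a=1$, put $B=Q$. A translation changes $p$ by an arbitrary element of the range of $I-B$, which is $\ker(I-B)^\perp$. So we may assume $Bp=p$. Then $B^*p=p$, and \eqref{E:commute} gives $Bq=q$. For $x\in\ker(I-B)$, inequality \eqref{E:selfmap} reads
$$2\re\langle x,q-p\rangle+\re b-|p|^2\geq0.$$
Hence $q=p$, and $\beta=b-|p|^2$ has non-negative real part. Since $\Phi$ has no fixed point in $\mathbb{S}$, we have $(\beta,p)\neq(0,0)$. This is (P).
\end{proof}

The next result shows that all these forms occur, and gives their spectra. Let $\lambda_1,\ldots,\lambda_{n-1}$ be the eigenvalues of $B$, and put
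$$\Lambda=\{\lambda_1^{m_1}\cdots\lambda_{n-1}^{m_{n-1}}:m_1,\ldots,m_{n-1}\geq0\},$$
where the exponents are integers and $0^0=1$. For $n=1$ we have $\Lambda=\{1\}$. We write $\TT$ for the unit circle.

\begin{theorem}\label{T:spectrum}
If $\Phi$ has the form {\rm(H)} or {\rm(P)}, then $C_\Phi$ is bounded and normal on $\mathcal{H}_\gamma$. Its spectrum is the closure of
\begin{enumerate}[(a)]
\item $\{a^{-\gamma/2}\theta\lambda:\theta\in\TT,\ \lambda\in\Lambda\}$ in case {\rm(H)};
\item $\{e^{-\xi\beta}\lambda:\xi>0,\ \lambda\in\Lambda\}$ in case {\rm(P)} with $p=0$;
\item $\{e^{-\xi\beta}\theta\lambda:\xi>0,\ \theta\in\TT,\ \lambda\in\Lambda\}$ in case {\rm(P)} with $p\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the classical Paley--Wiener representation on $\mathbb{S}$ (compare \cite{OV}), which we derive for all $\gamma>0$. Let $\mathcal{F}$ be the Fock space on $\CC^{n-1}$ with kernel $e^{\langle y,y'\rangle}$, and let $dm(\xi)=\xi^{\gamma-1}d\xi/\Gamma(\gamma)$ on $(0,\infty)$. For $g\in L^2(m;\mathcal{F})$, put
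\begin{equation}\label{E:PW}
\hat g(u,x)=\int_0^\infty e^{-\xi u}\,g(\xi)(\sqrt{2\xi}\,x)\,dm(\xi).
\end{equation}
Then $\hat g(z)=\langle g,\varepsilon_z\rangle$, where $\varepsilon_{(u,x)}(\xi)=e^{-\xi\bar u}\exp\langle\cdot,\sqrt{2\xi}\,x\rangle$, and
$$\langle\varepsilon_{z'},\varepsilon_z\rangle=\int_0^\infty e^{-\xi L(z,z')}dm(\xi)=L(z,z')^{-\gamma}.$$
If $\hat g=0$, uniqueness for the Laplace transform, applied for $x$ in a countable dense set, shows that $g=0$. So $g\mapsto\hat g$ is a unitary operator onto $\mathcal{H}_\gamma$.

The operator $C_Bg(y)=g(By)$ on $\mathcal{F}$ is diagonalized by the monomials in the coordinates of an orthonormal eigenbasis of $B$. Its set of eigenvalues is $\Lambda$.

In case (H), a change of variables in \eqref{E:PW} shows that $C_\Phi$ corresponds to
$$g(\xi)\mapsto a^{-\gamma}C_B\,g(\xi/a).$$
This is $a^{-\gamma/2}S\otimes C_B$, where $Sg(\xi)=a^{-\gamma/2}g(\xi/a)$. The operator $S$ is unitarily equivalent to translation by $\log a$ on $L^2(\mathbb{R})$, so it is unitary with spectrum $\TT$. This proves the assertions in case (H).

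In case (P), $C_\Phi$ corresponds to the direct integral of the operators
$$X_\xi=e^{-\xi\beta}Z_{\sqrt{2\xi}\,p}\,C_B,$$
where $Z_vg(y)=e^{-\langle y,v\rangle-|v|^2/2}g(y+v)$ is the unitary Weyl operator on $\mathcal{F}$. If $p=0$, then $X_\xi$ is normal with spectrum $e^{-\xi\beta}\overline\Lambda$, the bar denoting closure.

If $p\neq0$, write $\mathcal{F}$ as the tensor product of the Fock spaces over $\CC p$ and $p^\perp$. Since $Bp=B^*p=p$, the Weyl operator acts on the first factor and $C_B$ acts on the second, still with eigenvalues $\Lambda$. For $v\neq0$, the relation
$$Z_vZ_{v'}=e^{-2i\operatorname{Im}\langle v,v'\rangle}Z_{v'}Z_v\qquad(v'\in\CC v)$$
shows that the spectrum of $Z_v$ is rotation invariant, and hence equals $\TT$. So $X_\xi$ is normal with spectrum $e^{-\xi\beta}\,\TT\,\overline\Lambda$.

In both cases the $X_\xi$ are normal contractions, so $C_\Phi$ is bounded and normal. They are also strongly continuous in $\xi$. Hence, for $t\in\CC$ and $\delta>0$, the operator $C_\Phi-tI$ is bounded below by $\delta$ if and only if every $X_\xi-tI$ is. By normality, the spectrum of $C_\Phi$ is the closure of the union of the spectra of the $X_\xi$. This proves (b) and (c).
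\end{proof}

\begin{corollary}\label{C:special}
Suppose $\varphi$ has no fixed point in $\Bn$.
\begin{enumerate}[(a)]
\item If $W_{f,\varphi}$ is unitary on $H_\gamma$, then its spectrum is $\TT$.
\item If $W_{f,\varphi}$ is non-zero, bounded and self-adjoint on $H_\gamma$, then in Theorem \ref{T:forms} the constant $\mu$ is real and $\Phi(u,x)=(u+\beta,Bx)$, with $\beta>0$ and $B=B^*$. The spectrum is the interval $\{\mu t:\lambda_*\leq t\leq1\}$, where $\lambda_*=\min\{0,\lambda_1,\ldots,\lambda_{n-1}\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The sets in parts (a) and (c) of Theorem \ref{T:spectrum} are rotation invariant. If the set in part (b) lies on a circle centered at $0$, then $\beta$ is non-zero and purely imaginary, so that set is rotation invariant too. This proves (a).

For (b), the identity $\mu C_\Phi=\bar\mu a^{-\gamma}C_\Sigma$ forces $\Phi=\Sigma$. This excludes (H). In case (P) it gives $p=0$, $B=B^*$, $\beta>0$ and $\mu=\bar\mu$. The set $\Lambda$ then lies in $[\lambda_*,1]$ and contains $1$. It also contains $\lambda_*$ if $\lambda_*<0$. Now apply Theorem \ref{T:spectrum}(b).
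\end{proof}

\begin{remark}
For the Hardy and weighted Bergman spaces of the ball, part (a) also follows from the work of Gao and Zhou \cite{GZ}. For $n=1$ and $\gamma\geq1$, part (b) goes back to \cite{CK,CGK}, and the spectra of affine composition operators on the half-plane were computed by Schroderus \cite{Sc}.
\end{remark}

\begin{remark}
Let $n=1$ and suppose that $\varphi$ has no fixed point in the disk. By Theorems \ref{T:main}, \ref{T:forms} and \ref{T:spectrum}, a non-zero $W_{f,\varphi}$ is normal if and only if $\varphi$ is a parabolic linear fractional map or a hyperbolic automorphism, and $f$ is a multiple of $K_{\sigma(0)}$. In particular, no non-zero weight makes a non-automorphism of hyperbolic type induce a normal operator. For linear fractional maps on $H^2$, this was suggested at the end of \cite{BN}. The situation is different for $n\geq2$, as one sees by taking a non-unitary $B$ in (H).
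\end{remark}

It would be interesting to know what can be said when $W_{f,\varphi}^*$ is merely subnormal. Lemma \ref{L:Carlson} still applies to the compressions of the operators $V^j|N|^\tau$ formed from an injective normal extension. However, we have no analogue of the lower bound in \eqref{E:between} for these compressions, and our method does not settle that case.

\begin{thebibliography}{99}

\bibitem{BN} P.~S. Bourdon and S.~K. Narayan, \emph{Normal weighted composition operators on the Hardy space $H^2(\mathbb{U})$}, J. Math. Anal. Appl. \textbf{367} (2010), 278--286.

\bibitem{BCD} F.~Bracci, M.~D. Contreras and S.~D\'iaz-Madrigal, \emph{Classification of semigroups of linear fractional maps in the unit ball}, Adv. Math. \textbf{208} (2007), 318--350.

\bibitem{CGK} C.~C. Cowen, G.~Gunatillake and E.~Ko, \emph{Hermitian weighted composition operators and Bergman extremal functions}, Complex Anal. Oper. Theory \textbf{7} (2013), 69--99.

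\bibitem{CJK} C.~C. Cowen, S.~Jung and E.~Ko, \emph{Normal and cohyponormal weighted composition operators on $H^2$}, Oper. Theory Adv. Appl. \textbf{240} (2014), 69--85.

\bibitem{CK} C.~C. Cowen and E.~Ko, \emph{Hermitian weighted composition operators on $H^2$}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5771--5801.

\bibitem{CM} C.~C. Cowen and B.~D. MacCluer, \emph{Linear fractional maps of the ball and their composition operators}, Acta Sci. Math. (Szeged) \textbf{66} (2000), 351--376.

\bibitem{FH} M.~Fatehi and M.~Haji Shaabani, \emph{Normal, cohyponormal and normaloid weighted composition operators on the Hardy and weighted Bergman spaces}, arXiv:1509.08632.

\bibitem{GZ} Y.-X. Gao and Z.-H. Zhou, \emph{Spectra of some invertible weighted composition operators on Hardy and weighted Bergman spaces in the unit ball}, arXiv:1312.0471.

\bibitem{HT} M.~Hartz and M.~Tornes, \emph{Weighted composition operators on Hilbert function spaces on the ball}, Results Math. \textbf{80} (2025), Paper No. 180.

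\bibitem{JC} L.~Jiang and Z.~Chen, \emph{Spectra of linear fractional composition operators on $H^2(B_N)$}, arXiv:1011.6020.

\bibitem{Le} T.~Le, \emph{Self-adjoint, unitary, and normal weighted composition operators in several variables}, J. Math. Anal. Appl. \textbf{395} (2012), 596--607; arXiv:1207.5980.

\bibitem{MMV} M.~J. Mart\'in, A.~Mas and D.~Vukoti\'c, \emph{Co-isometric weighted composition operators on Hilbert spaces of analytic functions}, arXiv:1904.09026.

\bibitem{OV} R.~D. Ogden and S.~V\'agi, \emph{Harmonic analysis of a nilpotent group and function theory on Siegel domains of type II}, Adv. Math. \textbf{33} (1979), 31--92.

\bibitem{Ro} M.~Rosenblum, \emph{On a theorem of Fuglede and Putnam}, J. London Math. Soc. \textbf{33} (1958), 376--377.

\bibitem{Sc} R.~Schroderus, \emph{Spectra of linear fractional composition operators on the Hardy and weighted Bergman spaces of the half-plane}, arXiv:1605.01859.

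\bibitem{Za} L.~Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly \textbf{82} (1975), 813--817.

\bibitem{Zo} N.~Zorboska, \emph{Unitary and normal weighted composition operators on reproducing kernel Hilbert spaces of holomorphic functions}, Complex Anal. Oper. Theory \textbf{12} (2018).

\end{thebibliography}

\end{document}
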